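\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Galois groups with bounded ramification]
{Galois groups of local fields with bounded ramification:
zero divisors and free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Galois group of a ramified $p$-extension of a local field $K$
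with bounded upper ramification numbers. We show that the completed group
algebra of $G$ has zero divisors, even when $G$ is torsion-free, if
$K=\Q_p$ with $p>2$, or if $K$ has characteristic $p$ and the bound is at
most $2$. We deduce that for $p>2$ the Iwasawa algebras of a linear pro-$p$
group over a local field of characteristic $p$, with coefficients in the
finite fields of characteristic $p$, are all domains if and only if the group
is torsion-free and virtually abelian. We also find the cohomological
$p$-dimension of every closed subgroup of $\Gamma_K/\Gamma_K^{(v)}$: it is at
most $1$ or infinite, according to an integral test. The period and the
nilpotent class are not restricted.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a prime $p$. By a local field we mean a complete discrete valuation field
with finite residue field of characteristic $p$. Subgroups of profinite groups
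are closed, and generation is topological. If $G$ is a pro-$p$ group and $k$
is a finite field of characteristic $p$, then $k[[G]]=\varprojlim k[G/U]$ is
the completed group algebra, or Iwasawa algebra, of $G$.

Let $K$ be a local field with normalized valuation $\ord_K$. Put
$e_K=\ord_K(p)$ and $e_K^*=pe_K/(p-1)$; both are infinite in characteristic
$p$. Let $\Gamma_K$ be the absolute Galois group, $\Gamma_K(p)$ its maximal
pro-$p$ quotient, and $\Gamma_K^{(v)}$, $\Gamma_K(p)^{(v)}$ the ramification
subgroups in the upper numbering. The \emph{conductor} $c(E/K)$ of a separable
extension is the infimum of all $v>0$ such that $\Gamma_K^{(v)}$ fixes $E$.

Class field theory describes the ramification subgroups in the abelian
quotient. Abrashkin described them in quotients of nilpotent class $<p$: in
characteristic $p$ in \cite{Ab1}, and for period $p$ in mixed characteristic
in \cite{Ab3}. Much less is known about the whole group
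$\Gamma_K(p)/\Gamma_K(p)^{(v)}$, and about the Galois groups of extensions of
finite conductor, which are its quotients. Gordeev \cite{Go} showed that it
needs in general infinitely many relations. Abrashkin \cite{Ab2} showed that
its finitely generated non-open subgroups are free, so that it is torsion-free.
By Sen's theorem \cite{Sen}, inertia has finite image in its $p$-adic analytic
quotients.

We show that a bound on ramification leaves a trace in the Iwasawa algebra.
For a $p$-adic analytic pro-$p$ group $G$, the algebra $\F_p[[G]]$ is a domain
exactly when $G$ is torsion-free. This theorem of Ardakov and Brown \cite{AB}
builds on the work of Lazard \cite{La}. Free and torsion-free Demushkin groups
also give domains, cf.\ \cite{JS}. Over a local field of characteristic $p$
the basic torsion-free compact linear groups are the open pro-$p$ subgroups of
$\SL_1(D)$, the norm one group of a division algebra $D$. We find Galois groups
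of small conductor inside them. This shows that the theorem of Ardakov and
Brown fails in characteristic $p$, and for $p>2$ it determines all linear groups
for which it fails. We also complete the theorem of \cite{Ab2} by deciding
which subgroups are free, with no assumption on their generators.

\subsection{Main steps}\ \par

a) \emph{Orthogonal families.}
Zero divisors come from trace-compatible families of elements of regular
representations which are orthogonal at every finite level.
\smallskip

b) \emph{Regular differentials.}
A $p$-extension of $k((t))$ extends to a tower of \'etale covers of the affine
line. The trace is surjective on regular differentials in this tower. If the
conductor is at most $2$, any two such differentials are orthogonal on a fibre.
\smallskip

c) \emph{The Hilbert symbol.}
Over $\Q_p$ the regular representation is an eigenspace in the multiplicative
group modulo $p$-th powers. Orthogonal families come from deep units.
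\smallskip

d) \emph{Division algebras.}
The equations $u_i^Q-u_i=xu_{i-1}^s$ give extensions of conductor at most $2$
with Galois group in $\SL_1(D)$. A theorem of Pink reduces all linear groups to
this case.
\smallskip

e) \emph{Subgroups.}
A class in $H^2$ can be killed at the cost of multiplying the conductor by
$p+2$. Conversely, killing the cohomology in any fixed degree multiplies the
different by a definite factor. The Herbrand function tells whether this can
be repeated indefinitely.

\subsection{Main results}

\begin{Thm}\label{T1}
Let $K$ be a local field with residue field $k$, and let $E/K$ be a ramified
Galois extension whose group $G$ is pro-$p$. Then $k[[G]]$ has zero divisors in
each of the following cases:

{\rm a)} $c(E/K)\leqslant 2$ and, if $\operatorname{char}K=0$, the group
$\Gamma_K^{(e_K)}$ fixes $E$;

{\rm b)} $K=\Q_p$, $p>2$ and $c(E/K)<\infty$.
\end{Thm}

This applies to the torsion-free groups $\Gamma_K(p)/\Gamma_K(p)^{(v)}$ when
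$e_K\geqslant2$ and $1<v\leqslant2$, and when $K=\Q_p$, $p>2$ and $v>1$. Part b)
also says that a ramified Galois $p$-extension of $\Q_p$ is deeply ramified in
the sense of \cite{CG} as soon as $\F_p[[G]]$ is a domain.

\begin{Thm}\label{T2}
Let $D$ be a non-commutative finite-dimensional central division algebra over a
local field of characteristic $p$. Suppose that the residue field of $D$ has
$Q\geqslant9$ elements, which is automatic for $p>2$. Then $\F_Q[[U]]$ has zero
divisors for every open pro-$p$ subgroup $U$ of $\SL_1(D)$.
\end{Thm}

The groups $U$ are torsion-free, since $g^p-1=(g-1)^p$ in $D$.

\begin{Thm}\label{T3}
Let $F$ be a local field of characteristic $p>2$ and let $G$ be a compact
pro-$p$ subgroup of $\GL_n(F)$. The following conditions are equivalent:

{\rm a)} $k[[G]]$ is a domain for every finite field $k$ of characteristic $p$;

{\rm b)} $G$ is torsion-free and has an open abelian subgroup.
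\end{Thm}

For the next theorem let either $\Gamma=\Gamma_K$ and $v_0=0$, or
$\Gamma=\Gamma_K(p)$ and $v_0=1$. The characteristic of $K$ and the prime $p$
are arbitrary.

\begin{Thm}\label{T4}
Let $v>v_0$ and let $H$ be a subgroup of $\Gamma$ containing $\Gamma^{(v)}$.
For $v_0<u<v$ put
$$J_H(u)=\int_u^v\bigl(H\Gamma^{(u)}:H\Gamma^{(y)}\bigr)\,dy\ \in\ (0,\infty].$$

{\rm a)} If $J_H(u)=\infty$ for all $u$, then $\cd_p(H/\Gamma^{(v)})\leqslant1$.

{\rm b)} If $J_H(u)<\infty$ for some $u$, then $\cd_p(H/\Gamma^{(v)})=\infty$.
\end{Thm}

In particular, a pro-$p$ subgroup of $\Gamma/\Gamma^{(v)}$ is free exactly when
all these integrals diverge. This gives the ramification filtration on every
finitely generated subgroup of the wild inertia group.

\begin{Cor}\label{C5}
A finitely generated pro-$p$ subgroup $H$ of $\Gamma_K$ has a free basis
$h_1,\dots,h_n$ such that, for every $v>0$, the group $H\cap\Gamma_K^{(v)}$ is
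the normal closure in $H$ of those $h_i$ which lie in $\Gamma_K^{(v)}$.
\end{Cor}

\subsection{Concluding remarks}

Several ingredients have known sources. The orthogonality in step b) is that of
algebraic geometry codes; cf.\ \cite{St} for self-orthogonal codes from Galois
towers. The tower in step d) is a variant of the representation at infinity of a
Drinfeld module, due to Drinfeld \cite{Dr} and Yu \cite{Yu}. We bound its
conductor by the method of Fontaine \cite{Fo}. For Tate modules of Drinfeld
modules, finiteness of the conductor was proved by Mornev \cite{Mo}. The trace
estimates in step e) are of the kind used by Tate and by Coates and Greenberg
\cite{CG}. For finitely generated subgroups of $\Gamma_K(p)/\Gamma_K(p)^{(v)}$
the question of freeness is settled by \cite{Ab2}, and Corollary \ref{C5} is a
formal consequence of the corresponding statement for $\Gamma_K$.

Torsion-free discrete groups whose group algebras have zero divisors were found
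recently \cite{OA,Iv}. Those constructions are combinatorial and are not used
here. Our zero divisors are inverse limits, and we claim nothing about their
having finite support.

Three questions remain open. We do not know whether the bound $2$ in Theorem
\ref{T1}a) can be removed, or whether Theorem \ref{T2} holds for $Q=4$ and
$Q=8$. Nor do we know whether $\F_Q$ can be replaced there by $\F_p$. This is
possible for a direct power of $U$, cf.\ Subsection \ref{S3.3}.

Section 1 contains the standard facts and step a). Theorem \ref{T1} is proved in
Section 2, and Theorems \ref{T2} and \ref{T3} in Section 3. Section 4 proves
Theorem \ref{T4} and Corollary \ref{C5}; it is independent of Sections 2 and 3.

\section{Preliminaries}

\subsection{The Herbrand function and the trace}

We refer to \cite[Ch.~III--IV]{Se1} and, for non-Galois extensions, to the
appendix of \cite{De}. Let $L/K$ be finite and separable, with ramification index
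$e=e(L/K)$. For $y>0$ put $m_L(y)=(\Gamma_K^{(y)}\Gamma_L:\Gamma_L)$. This
function is non-increasing, and $m_L(y)=1$ exactly when $y>c(L/K)$. Put
$$\psi_{L/K}(x)=e\int_0^x\frac{dy}{m_L(y)},\qquad
d(L/K)=\int_0^\infty\Bigl(1-\frac1{m_L(y)}\Bigr)dy .$$
Then $d(L/K)\leqslant c(L/K)$ and
$\Gamma_L\cap\Gamma_K^{(x)}=\Gamma_L^{(\psi_{L/K}(x))}$. With $d=d(L/K)$ we have
\begin{equation}\label{psi}
\psi_{L/K}(x)=e(x-d)\qquad\text{for }x\geqslant c(L/K).
\end{equation}
The different of $L/K$ has exponent $ed+e-1$. Hence $ed\in\Z$ and
\begin{equation}\label{trace}
\Tr_{L/K}(\m_L^i)=\m_K^{\lceil i/e+d\rceil}\qquad(i\in\Z).
\end{equation}
For $K\subset L\subset M$,
\begin{equation}\label{tower}
d(M/K)=d(L/K)+d(M/L)/e(L/K).
\end{equation}
If $L/K$ is Galois, its lower ramification numbers are at most $e_L/(p-1)$. So
\eqref{psi} gives
\begin{equation}\label{cd}
c(L/K)-d(L/K)\leqslant e_K/(p-1).
\end{equation}

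\subsection{Three known results}\label{S1.2}\ \par

\emph{Class field theory} \cite{FV}. Let $\bar U_L^i$ be the image of
$1+\m_L^i$ in $L^*/L^{*p}$. If $0<i<e_L^*$ and $p\nmid i$, then
$\bar U_L^i/\bar U_L^{i+1}\simeq\m_L^i/\m_L^{i+1}$. The reciprocity map
identifies $L^*/L^{*p}$ with the maximal abelian quotient of $\Gamma_L$ of period
$p$. The image of $\Gamma_L^{(y)}$ is $\bar U_L^{\lceil y\rceil}$, and inclusions
of Galois groups correspond to norms. If $L$ contains a primitive $p$-th root of
unity, the Hilbert symbol of order $p$ is trivial on
$\bar U_L^i\times\bar U_L^j$ for $i+j>e_L^*$.
\smallskip

\emph{Deligne's theorem} \cite{De}. If $K$ has characteristic $0$ and residue
field $k$, and $K'=k((t))$, there is an isomorphism
$\Gamma_K/\Gamma_K^{(e_K)}\simeq\Gamma_{K'}/\Gamma_{K'}^{(e_K)}$ which respects
the ramification filtrations.
\smallskip

\emph{Fontaine's criterion} \cite[Prop.~1.5]{Fo}, cf.\ also \cite{Yo}. Let $L/K$
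be finite Galois and $m>0$. Suppose that $L$ embeds over $K$ into every finite
extension $N/K$ for which there is a homomorphism of $\OO_K$-algebras
$\OO_L\to\OO_N/\{a:\ord_Ka\geqslant m\}$. Then $c(L/K)\leqslant m$.

\subsection{A criterion for zero divisors}

Let $E/K$ be Galois with pro-$p$ group $G$. Let $L$ run over the finite Galois
subextensions, and put $G_L=\Gal(L/K)$. Let $k$ be a finite field of
characteristic $p$.

\begin{Lem}\label{crit}
Let $(V_L)$ and $(V'_L)$ be inverse systems of free $k[G_L]$-modules of rank one,
with surjective equivariant transition maps. Let
$(\ ,\ )_L:V_L\times V'_L\to k$ be perfect invariant pairings. Suppose that for
$L\subset M$, and for $\alpha\in V_M$, $\beta\in V'_M$ with images
$\bar\alpha\in V_L$, $\bar\beta\in V'_L$,
$$\sum_{h\in\Gal(M/L)}(\alpha,h\beta)_M=(\bar\alpha,\bar\beta)_L .$$
If there are non-zero $\alpha\in\varprojlim V_L$ and $\beta\in\varprojlim V'_L$
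such that $(\alpha_L,g\beta_L)_L=0$ for all $L$ and $g\in G_L$, then $k[[G]]$ has
zero divisors.
\end{Lem}

\begin{proof}
For any $\alpha,\beta$ in the limits, the elements
$\sum_{g\in G_L}(\alpha_L,g\beta_L)_L\,g$ are compatible. They define
$[\alpha,\beta]\in k[[G]]$. By invariance,
$[a\alpha,b\beta]=a[\alpha,\beta]b^*$ for $a,b\in k[[G]]$, where $*$ is the
anti-involution induced by $g\mapsto g^{-1}$.

Choose $\alpha^0,\beta^0$ in the limits with non-zero images in $V_K$ and $V'_K$.
The rings $k[G_L]$ are local, so these elements are free generators at every
level, and hence in the limit. The element $w=[\alpha^0,\beta^0]$ has non-zero
augmentation, so it is a unit. Write the given elements as $\alpha=a\alpha^0$ and
$\beta=b\beta^0$. Then $a\ne0$, $wb^*\ne0$ and $a\cdot wb^*=0$.
\end{proof}

\section{Zero divisors and bounded ramification}

In this section we prove Theorem \ref{T1}. If $g\in G$ has order $p$, then
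$(g-1)^p=0$. So we assume that $G$ is torsion-free. Its inertia subgroup then
contains an element of infinite order.

\subsection{A tower of curves}\label{S2.1}

In case a), Deligne's theorem allows us to assume that $K=k((t))$. Put $x=1/t$.
The group $\Gamma_K(p)$ and the maximal pro-$p$ quotient of
$\pi_1(\operatorname{Spec}k[x])$ are both free. The inclusion $k[x]\subset K$ is
bijective modulo the elements $a^p-a$. So the natural map between these two
groups is an isomorphism, cf.\ \cite{Ka}.

Hence each finite Galois subextension $L$ of $E/K$ has the form
$L=A_L\otimes_{k[x]}K$, where the $A_L$ form a tower of connected \'etale Galois
$k[x]$-algebras with groups $G_L$. Unramified extensions of $K$ correspond to
extensions of constants, so $A_L$ contains the residue field of $L$. Let $Y_L$ be
the smooth projective curve containing $\operatorname{Spec}A_L$. It has a single
point at infinity, with completed local ring $\OO_L$. In particular,
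$A_L\cap\m_L=0$.

\begin{Lem}\label{onto}
For $L\subset M$ the trace $H^0(Y_M,\Omega^1)\to H^0(Y_L,\Omega^1)$ is
surjective.
\end{Lem}

\begin{proof}
By Serre duality it is enough to show that the pull-back
$$H^1(Y_L,\OO)=L/(A_L+\OO_L)\longrightarrow M/(A_M+\OO_M)=H^1(Y_M,\OO)$$
is injective. Let $z\in L$ lie in $A_M+\OO_M=A_M+\m_M$, and write $z=a+b$ with
$a\in A_M$ and $b\in\m_M$. For $g\in\Gal(M/L)$ we have
$ga-a=b-gb\in A_M\cap\m_M=0$. So $a\in A_L$ and $b\in\m_L$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}a)}

Write $e=e(L/K)$ and $d=d(L/K)$; by assumption $d\leqslant2$. The differential
$dx$ generates $\Omega^1$ on $\operatorname{Spec}A_L$. Its order at infinity is
the exponent of the different minus $2e$, that is, $e(d-1)-1$. Therefore $f\,dx$
is regular on $Y_L$ if and only if
\begin{equation}\label{reg}
f\in A_L\quad\text{and}\quad\ord_Kf\geqslant1-d+1/e .
\end{equation}

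Choose $L_0$ whose inertia group contains an element of order $p^3$. Let $G_i$ be
the lower ramification groups of $L_0/K$. Then $G_0=G_1$, and $G_1/G_2$ has period
$p$, so $|G_2|\geqslant p^2$. The exponent $\sum_{i\geqslant0}(|G_i|-1)$ of the
different is thus at least $2|G_0|$. So $dx$ is regular on $Y_{L_0}$.

The spaces $H^0(Y_L,\Omega^1)$ are finite. By Lemma \ref{onto} there is a
trace-compatible family of regular differentials $f_L\,dx$ with $f_{L_0}=1$. For
$g\in G_L$ the element $\Tr_{L/K}(f_L\cdot gf_L)$ lies in $k[x]$. By \eqref{trace}
and \eqref{reg} its valuation is at least
$$2(1-d+1/e)+d=2-d+2/e>0 .$$
A polynomial which vanishes at infinity is zero. Hence
\begin{equation}\label{orth}
\Tr_{L/K}(f_L\cdot gf_L)=0\qquad\text{for all $L$ and }g\in G_L .
\end{equation}

Put $V_L=V'_L=A_L/xA_L$. This is a Galois algebra over $k$ with group $G_L$, so it
is a free $k[G_L]$-module of rank one. Take the traces as transition maps and the
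trace forms as pairings. The algebras are \'etale, so the traces are surjective
and the forms are perfect. The compatibility required in Lemma \ref{crit} follows
from the transitivity of the trace. The family $\alpha=\beta=(f_L\bmod x)$ is
non-zero, because $f_{L_0}=1$. By \eqref{orth} and Lemma \ref{crit}, $k[[G]]$ has
zero divisors. \qed

\subsection{Proof of Theorem \ref{T1}b)}

Now $K=\Q_p$ and $p>2$. Let $K_1$ be the compositum of $\Q_p(\mu_p)$ and the
unramified quadratic extension. Put $\Delta=\Gal(K_1/K)$; its order is $2(p-1)$.
Let $\omega,\lambda:\Delta\to\F_p^*$ be the cyclotomic character and the
unramified quadratic character. Put $L_1=LK_1$, so that
$\Gal(L_1/K)=G_L\times\Delta$.

Let $V_L$ and $V'_L$ be the eigenspaces of $\Delta$ in $L_1^*/L_1^{*p}$ for
$\lambda$ and $\omega\lambda$. By Kummer theory,
$$V_L=H^1(L,\F_p(\omega\lambda)),\qquad V'_L=H^1(L,\F_p(\lambda)).$$
The two coefficient modules are Tate dual to each other, and $\Gamma_L$ acts
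non-trivially on both. So their $H^0$ and $H^2$ vanish. By the Euler
characteristic formula, $V_L$ and $V'_L$ have dimension $|G_L|$. By the
inflation--restriction sequence, $V_L=V_M^{\Gal(M/L)}$ for $L\subset M$, and
likewise for $V'$.

In particular, $V_L^{G_L}$ has dimension one. So $V_L$ embeds in $\F_p[G_L]$, and
by dimension it is free of rank one. It follows that the norm maps $V_M$ onto
$V_M^{\Gal(M/L)}=V_L$. The same holds for $V'$. The Hilbert symbol pairs $V_L$
perfectly with $V'_L$, and the projection formula gives the compatibility in Lemma
\ref{crit}. It remains to find the orthogonal families.

Let $d=\sup_Ld(L/K)$; it is finite. Choose $w$ with
$$\frac{p}{2(p-1)}<w-d<\frac p{p-1}.$$
By \eqref{cd}, $w>c(E/K)$. So $\Gamma_K^{(w)}\subset\Gamma_{L_1}$ for all $L$, and
each $\gamma\in\Gamma_K^{(w)}$ gives a norm-compatible family of elements
$\gamma_L\in L_1^*/L_1^{*p}$. For fixed $L$, these elements fill
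$\bar U_{L_1}^{\lceil w_L\rceil}$, where
$$w_L=\psi_{L_1/K}(w)=e_{L_1}\bigl(w-d(L/K)\bigr)>e_{L_1}^*/2 .$$
This subgroup is Galois stable, and the Hilbert symbol is trivial on it.

As $L$ grows, $e_{L_1}\to\infty$ and $d(L/K)\to d$, so $e_{L_1}^*-w_L\to\infty$.
For large $L$, the interval $(w_L,e_{L_1}^*)$ therefore contains integers $i$
prime to $p$ in every class modulo $p-1$. Let $\theta$ be the character by which
the inertia subgroup of $\Delta$ acts on $\m_{L_1}/\m_{L_1}^2$; it is faithful.
The quotient of $\Delta$ by inertia acts faithfully on the residue field. So the
$\Delta$-module $\bar U_{L_1}^i/\bar U_{L_1}^{i+1}\simeq\m_{L_1}^i/\m_{L_1}^{i+1}$
contains both characters of $\Delta$ which extend $\theta^i$.

Thus $\bar U_{L_1}^{\lceil w_L\rceil}$ has non-zero components in both $V_L$ and
$V'_L$. Choose $\gamma,\gamma'\in\Gamma_K^{(w)}$ such that the
$\lambda$-component $\alpha$ of $(\gamma_L)$ and the $\omega\lambda$-component
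$\beta$ of $(\gamma'_L)$ are non-zero. Lemma \ref{crit} applies to $\alpha$ and
$\beta$. \qed

\section{Applications to linear groups}

\subsection{A tower attached to a division algebra}

Let $D$ be as in Theorem \ref{T2}. Let $F$ be its centre and $\F_q$ the residue
field of $F$. Then $Q=q^n$ with $n\geqslant2$. Put $k=\F_Q$. We have
$D=k((\Pi_0))$, where conjugation by $\Pi_0$ generates $\Gal(k/\F_q)$.

Put $s=q$ if $q\geqslant3$. If $q=2$, then $n\geqslant4$, and we put $s=4$. In both
cases
$$s\geqslant3,\qquad s':=Q/s\geqslant3 .$$
There are arbitrarily high powers $\Pi$ of $\Pi_0$ such that $\Pi a=a^s\Pi$ for all
$a\in k$. Fix one of them, so high that
$(1+\Pi k[[\Pi]])\cap\SL_1(D)\subset U$.

For a commutative $k$-algebra $R$, let $R[[\Pi]]$ be the ring of series
$\sum_{i\geqslant0}a_i\Pi^i$ with the rule $\Pi a=a^s\Pi$. Let $\sigma$ be its
endomorphism which raises the coefficients to the power $Q$. Consider the equation
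$$\sigma(u)=(1+x\Pi)u,\qquad u=1+u_1\Pi+u_2\Pi^2+\cdots .$$
In coordinates it reads
\begin{equation}\label{eqs}
u_0=1,\qquad u_i^Q-u_i=x\,u_{i-1}^s\quad(i\geqslant1).
\end{equation}
These equations define a tower of finite \'etale covers of
$\operatorname{Spec}k[x]$. If $u$ and $u'$ are solutions in a field, then
$u^{-1}u'$ is fixed by $\sigma$. So the solutions form a right torsor under
$1+\Pi k[[\Pi]]$, and we obtain a continuous homomorphism
$$\rho:\pi_1(\operatorname{Spec}k[x])\longrightarrow1+\Pi k[[\Pi]]\subset D^* .$$

Let $K=k((1/x))$, and let $E=K(u_1,u_2,\dots)$ for a solution $u$. Then $E/K$ is
Galois with group $G=\rho(\Gamma_K)$. It is ramified, since $u_1^Q-u_1=x$.

\subsection{Ramification estimate}

\begin{Prop}\label{bound}
$\displaystyle c(E/K)\leqslant1+\frac1{s-1}+\frac1{s'-1}\leqslant2$.
\end{Prop}

\begin{proof}
Write $\ord=\ord_K$, so that $\ord x=-1$. Let $L=K(u_1,\dots,u_r)$. Every solution
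of the first $r$ equations \eqref{eqs} generates $L$ over $K$. By induction on
$i$, we have $\ord u_i\geqslant-1/(Q-s)$.

Choose a rational number $\beta>1/(Q-s)$ whose denominator $l$ is prime to $p$. Put
$K_1=K(x^{1/l})$ and $L_1=LK_1$, and take $y\in K_1$ with $\ord y=\beta$. The
elements $z_i=yu_i$ lie in $\OO_{L_1}$. They satisfy the equations
$$z_0=y,\qquad z_i^Q-y^{Q-1}z_i-xy^{Q-s}z_{i-1}^s=0,$$
whose coefficients lie in $\OO_{K_1}$.

Let $m>Q\beta+1/(s-1)$. Suppose that $N/K_1$ is finite and that we are given a
homomorphism of $\OO_{K_1}$-algebras $\OO_{L_1}\to\OO_N/\{a:\ord a\geqslant m\}$.
Lift the images of the $z_i$ to $\OO_N$ and divide by $y$. We obtain elements
$\tilde u_i\in N$, with $\tilde u_0=1$, such that
$$\varepsilon_i:=\tilde u_i^Q-\tilde u_i-x\tilde u_{i-1}^s
\quad\text{satisfies}\quad
\ord\varepsilon_i\geqslant m-Q\beta>\frac1{s-1}.$$
Starting with $\delta_0=0$, we solve successively
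$$\delta_i^Q-\delta_i=x\delta_{i-1}^s-\varepsilon_i,\qquad
\delta_i\in N,\quad\ord\delta_i>\frac1{s-1}.$$
This is possible by Hensel's lemma. Indeed, $-1+s/(s-1)=1/(s-1)$, so at each step
the right-hand side has valuation greater than $1/(s-1)$. The elements
$\tilde u_i+\delta_i$ satisfy \eqref{eqs} for $i\leqslant r$. Hence $L_1$ embeds in
$N$ over $K_1$.

Fontaine's criterion gives $c(L_1/K_1)\leqslant lm$. Since $K_1/K$ is totally and
tamely ramified of degree $l$, this means that $c(L/K)\leqslant m$. Letting $\beta$
and $m$ decrease, we obtain $c(L/K)\leqslant Q/(Q-s)+1/(s-1)$. Finally,
$Q/(Q-s)=1+1/(s'-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S3.3}

The character $\Nrd\circ\rho$ takes values in the torsion-free group $1+\m_F$. Its
restriction to $\Gamma_K$ has finite conductor. By class field theory the image of
inertia is finite, and hence trivial. By Subsection \ref{S2.1}, the character then
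factors through $\Gal(\bar k/k)$. The fibre of the torsor over $x=0$ has the
rational point $u=1$, so $\rho$ is trivial on a Frobenius element at $x=0$.
Therefore $\Nrd\circ\rho=1$.

By the choice of $\Pi$ we get $G\subset U$. By Proposition \ref{bound} and Theorem
\ref{T1}a), the subring $k[[G]]$ of $k[[U]]$ has zero divisors. \qed

\begin{remark}
Let $Q=p^r$. Then $\F_p[[U^{\times r}]]$ has zero divisors, where $U^{\times r}$ is
the direct power. Indeed, let $ab=0$ in $k[[U]]$ with $a,b\ne0$, and let $\phi$ be
the Frobenius of $k$, acting on coefficients. In $k[[U^{\times r}]]$ put
$$A=a\otimes\phi a\otimes\dots\otimes\phi^{r-1}a,\qquad B=b\otimes\dots\otimes b .$$
Then $\phi^i(A)\phi^j(B)=0$ for all $i,j$, because one factor of this product is
$\phi^j(ab)$. For suitable $\lambda,\mu\in k$ the traces of $\lambda A$ and $\mu B$
to $\F_p[[U^{\times r}]]$ are non-zero, and their product is zero.
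\end{remark}

\subsection{Proof of Theorem \ref{T3}}

We use the following part of Pink's theorem \cite[Thm.~0.2]{Pi}. Let
$\mathbf G_1,\dots,\mathbf G_r$, where $r\geqslant1$, be absolutely simple adjoint
groups over a local field $F$ of characteristic $p$. Let
$\bar G\subset\prod\mathbf G_i(F)$ be a compact subgroup which is Zariski dense in
each factor. Then there are a local field $F_0$ of characteristic $p$, a simply
connected absolutely almost simple group $\mathbf H$ over $F_0$, and a continuous
homomorphism with finite kernel from a compact open subgroup of $\mathbf H(F_0)$ to
the closed commutator subgroup $[\bar G,\bar G]$.
\smallskip

a) $\Rightarrow$ b). Clearly $G$ is torsion-free. Suppose that it has no open
abelian subgroup. Condition a) passes to subgroups, so we can assume that the
Zariski closure of $G$ over $\bar F$ is connected. Let $\mathbf R$ be its quotient
by the unipotent radical, and let $\prod\mathbf G_i$ be the adjoint group of
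$\mathbf R$. After a finite extension of $F$, all these groups and maps are defined
over $F$.

Unipotent elements have finite order, so $G$ embeds in $\mathbf R(F)$. Hence
$\mathbf R$ is not a torus, and there is at least one factor $\mathbf G_i$. Let
$\bar G$ be the image of $G$ in $\prod\mathbf G_i(F)$. The kernel of
$[G,G]\to[\bar G,\bar G]$ lies in the finite centre of the derived group of
$\mathbf R$, so it is trivial. By Pink's theorem, a small open pro-$p$ subgroup $U$
of some $\mathbf H(F_0)$ embeds in $G$.

If $\mathbf H$ were isotropic, it would contain the additive group over $F_0$, and
$U$ would have elements of order $p$. So $\mathbf H$ is anisotropic. By \cite{BT},
an anisotropic simply connected absolutely almost simple group over a local field
is $\SL_1(D)$ for a non-commutative central division algebra $D$. The residue field
of $D$ has at least $p^2\geqslant9$ elements. Theorem \ref{T2} now contradicts a).
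\smallskip

b) $\Rightarrow$ a). Let $A$ be an open normal abelian subgroup of $G$. It is a
product of copies of $\Z_p$.

Suppose first that $A$ has finite rank. This case is known, cf.\ \cite{AB}, and we
recall the argument. The ring $R=k[[G]]$ is local and Noetherian. It is free of
rank $(G:A)$ over the commutative domain $k[[A]]$. Since $G$ is torsion-free,
$\cd G<\infty$ by Serre's theorem, and so $R$ has finite global dimension
\cite{Br}. Every finitely generated $R$-module thus has a finite free resolution,
and its rank over $k[[A]]$ is divisible by $(G:A)$. So every non-zero left ideal has
rank $(G:A)$. The kernel and the image of a right multiplication on $R$ therefore
cannot both be non-zero.

In general, let $S$ be a finite $G$-stable set of continuous homomorphisms
$A\to\Z_p$, and let $A_S$ be their common kernel. Then $\bigcap_SA_S=1$. The compact
sets $\{g\in G\setminus A:g^p\in A_S\}$ have empty intersection, so they are empty
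for all large $S$. For such $S$ the group $G/A_S$ is torsion-free, and $k[[G/A_S]]$
is a domain by the first case. Hence so is $k[[G]]=\varprojlim_Sk[[G/A_S]]$. \qed

\section{Subgroups of $\Gamma/\Gamma^{(v)}$}

Let $\Gamma$ and $v_0$ be as in Theorem \ref{T4}. Write $\Gamma=\Gal(\tilde K/K)$,
where $\tilde K$ is the separable closure or the maximal $p$-extension of $K$. If
$N\subset\tilde K$ is finite over $K$, then every Galois $p$-extension of $N$ lies in
$\tilde K$. We write $\psi_N$ for $\psi_{N/K}$.

\subsection{The size of the ramification quotients}

\begin{Lem}\label{deep}
Let $u>v_0$. There are finite extensions $N_j/K$ in $\tilde K$ such that
$c(N_j/K)<u$, $e(N_j/K)\to\infty$ and $d(N_j/K)\to u$.
\end{Lem}

\begin{proof}
Start with a tame extension $N_0\subset\tilde K$ such that $\psi_{N_0}(u)>1$; if
$u>1$, take $N_0=K$. Given $N_j$, let $b_j$ be the largest integer prime to $p$ which
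is less than $\min\{\psi_{N_j}(u),e^*_{N_j}\}$. Then $b_j\geqslant1$. Let
$N_{j+1}/N_j$ be cyclic of degree $p$ with conductor $b_j$. The group $\Gamma^{(u)}$
fixes $N_{j+1}$, and $\psi_{N_{j+1}}(u)>1$.

Put $e_j=e(N_j/K)$. By \eqref{tower}, $d(N_{j+1}/K)=d(N_j/K)+(1-1/p)b_j/e_j$. These
numbers are less than $u$, so $b_j/e_j\to0$. On the other hand, \eqref{psi} gives
$(b_j+2)/e_j\geqslant\min\{u-d(N_j/K),e_K^*\}$. Hence $d(N_j/K)\to u$.
\end{proof}

\begin{Lem}\label{open}
Let $v_0<u<y$ and $\Gamma^{(u)}\subset H\subset\Gamma$. If $H/\Gamma^{(y)}$ is
finitely generated, then $H$ is open. In particular, $\Gamma^{(u)}/\Gamma^{(y)}$ is
infinite.
\end{Lem}

\begin{proof}
Put $\lambda=\min\{y-u,e_K^*/2\}$. By Lemma \ref{deep}, choose $N_0$ with
$c(N_0/K)<u$, $u-d(N_0/K)<e_K^*/2$ and $\lambda e(N_0/K)\geqslant8$. Passing to an
open subgroup of $H$, we can assume that its fixed field $T$ contains $N_0$.

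Let $N_0\subset N\subset T$ with $N/K$ finite. By \eqref{psi}, the interval from
$\psi_N(u)$ to $\min\{\psi_N(y),e_N^*\}$ has length at least $\lambda e(N/K)$. So its
interior contains at least $\lambda e(N/K)/4$ integers prime to $p$. By Subsection
\ref{S1.2}, the image of $\Gamma^{(u)}$ in $N^*/N^{*p}$, taken modulo the image of
$\Gamma^{(y)}$, has dimension at least $\lambda[N:K]/4$. It is contained in the image
of $H$, whose dimension is at most the number of generators of $H/\Gamma^{(y)}$. So
$[N:K]$ is bounded.
\end{proof}

\subsection{Two estimates}

The first estimate is Witt's solution of the embedding problem in characteristic
$p$, with control of the valuations.

\begin{Lem}\label{kill}
Let $M/N$ be a finite Galois $p$-extension of local fields with group $P$. If
$(p+2)c(M/N)<x\leqslant e_N$, then the inflation
$H^2(P,\F_p)\to H^2(\Gamma_N/\Gamma_N^{(x)},\F_p)$ is zero.
\end{Lem}

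\begin{proof}
By Deligne's theorem we can assume that $N$ has characteristic $p$. Put $d=d(M/N)$
and $e=e(M/N)$. By \eqref{trace} there is $\theta\in M$ with $\Tr_{M/N}\theta=1$ and
$\ord_N\theta\geqslant-d$. For a $2$-cocycle $z:P\times P\to\F_p$ put
$$b(g)=\sum_{h\in P}z(g,h)\,gh\theta,\qquad
a=-\sum_{h\in P}\bigl(b(h)^p-b(h)\bigr)h\theta .$$
The coboundary of $b$ is $z$. So $b^p-b$ is a $1$-cocycle, and $b(g)^p-b(g)=ga-a$.
Also $\ord_Na\geqslant-(p+1)d$.

Let $y^p-y=a$. The cochain $g\mapsto b(g)-(gy-y)$ on $\Gamma_N$ has values in $\F_p$,
and its coboundary is the inflation of $z$. Finally,
$$c(M(y)/M)\leqslant e(p+1)d<e(x-d)=\psi_{M/N}(x).$$
So $\Gamma_N^{(x)}$ fixes $M(y)$, and the cochain factors through
$\Gamma_N/\Gamma_N^{(x)}$.
\end{proof}

For the second estimate fix $n\geqslant1$. For a finite group $P$, let $X_P$ be the
$(n+1)$-th tensor power of the augmentation ideal of $\Z[P]$. Dimension shifting
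gives an isomorphism $\hat H^0(P,Y)\simeq H^{n+1}(P,X_P\otimes Y)$, functorial in the
$P$-module $Y$. Let $\xi_P\in H^{n+1}(P,X_P)$ be the class which corresponds to
$1\in\hat H^0(P,\Z)$.

\begin{Lem}\label{grow}
Let $M\subset M'$ be finite Galois extensions of a local field $N$, with groups $P$
and $P'$. If the inflation of $\xi_P$ to $H^{n+1}(P',X_P)$ is zero, then
$$d(M'/N)\geqslant(1+1/n)\,d(M/N)-1 .$$
\end{Lem}

\begin{proof}
Put $d=d(M/N)$ and $\delta=\lceil d(M'/N)-d\rceil$. Let $\xi$ be the image of $\xi_P$
in $H^{n+1}(P,X_P\otimes\OO_M)$. It corresponds to $1\in\OO_N/\Tr\OO_M$, so by
\eqref{trace} its annihilator is $\m_N^{\lceil d\rceil}$.

Let $S=\Gal(M'/M)$. For $j\geqslant1$ the group $H^j(S,\OO_{M'})$ is killed by
$\Tr_{M'/M}\OO_{M'}$. By \eqref{trace} and \eqref{tower}, this ideal contains
$\m_N^\delta$. Consider the spectral sequence of $\OO_N$-modules
$$H^i\bigl(P,X_P\otimes H^j(S,\OO_{M'})\bigr)\Longrightarrow
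H^{i+j}(P',X_P\otimes\OO_{M'}).$$
There are $n$ differentials which arrive at the place $(n+1,0)$, and all of them come
from rows with $j\geqslant1$. So the kernel of the inflation in degree $n+1$ is killed
by $\m_N^{n\delta}$. This kernel contains $\xi$. Hence $d\leqslant n\delta$, which
gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Put $\bar H=H/\Gamma^{(v)}$ and let $T$ be the fixed field of $H$. For $u\leqslant y$
we have
$$\bigl(H\Gamma^{(u)}:H\Gamma^{(y)}\bigr)=
\bigl(\Gamma^{(u)}:(H\cap\Gamma^{(u)})\Gamma^{(y)}\bigr).$$
So $J_H(u)$ depends only on $H\cap\Gamma^{(u)}$.

Let $N$ run over the finite subextensions of $T/K$. For fixed $u$ put
$$s_N=\frac{e(N/K)}{m_N(u)},\qquad J_N=\int_u^v\frac{m_N(u)}{m_N(y)}\,dy .$$
The integrand is the above index for the group $\Gal(\tilde K/N)$. By compactness, it
increases with $N$ to the index for $H$. By monotone convergence, $J_N$ increases to
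$J_H(u)$. The number $s_N$ is the ramification index over $K$ of the subfield of $N$
fixed by $\Gamma^{(u)}$. From the definition of $\psi_N$,
\begin{equation}\label{slope}
\psi_N(u)\leqslant us_N,\qquad\psi_N(v)-\psi_N(u)=s_NJ_N,\qquad
J_N\leqslant v\,m_N(u).
\end{equation}

a) We can replace $\bar H$ by a Sylow $p$-subgroup, since this does not change the
groups $H\cap\Gamma^{(u)}$. It is then enough to show that $H^2(\bar H,\F_p)=0$.

A class in this group comes from $P=\Gal(L/L\cap T)$, where $L\subset\tilde K$ is
finite and Galois over $K$ and $c(L/K)<v$. Let $\tilde P\to P$ be the corresponding
central extension. Choose $u$ with $\max\{v_0,c(L/K)\}<u<v$. For $N\supset L\cap T$ we
have $\Gal(LN/N)=P$ and $c(LN/N)<\psi_N(u)$.

By assumption $J_N\to\infty$. By \eqref{slope}, both $\psi_N(v)/\psi_N(u)$ and
$e(N/K)/\psi_N(u)$ tend to infinity. So for large $N$,
$$x:=(p+2)\psi_N(u)\leqslant\min\{\psi_N(v),e_N\}.$$
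By Lemma \ref{kill}, the map $\Gamma_N\to P$ lifts to a homomorphism
$\Gamma_N\to\tilde P$ which is trivial on $\Gamma_N^{(\psi_N(v))}=\Gamma_K^{(v)}$. As
$\tilde P$ is a $p$-group, the lift factors through $\Gal(\tilde K/N)/\Gamma^{(v)}$.
Its restriction to $\bar H$ shows that our class is zero.
\smallskip

b) Suppose that $J=J_H(u)<\infty$ and $\cd_p\bar H<\infty$. We can replace $H$ by
$H\cap\Gamma^{(u)}$. Then $\bar H$ is a pro-$p$ group, and $s_N\to\infty$ by Lemma
\ref{deep}. The strict cohomological dimension exceeds the usual one by at most $1$
\cite[I.3.2]{Se2}. So there is $n\geqslant1$ such that $H^{n+1}(\bar H,X)=0$ for all
discrete modules $X$.

Fix $w$ with $u<w<v$. We have $H\cap\Gamma^{(w)}\ne\Gamma^{(v)}$. Otherwise, for
$w<y<v$ the index $(H\Gamma^{(w)}:H\Gamma^{(y)})=(\Gamma^{(w)}:\Gamma^{(y)})$ would be
infinite by Lemma \ref{open}, and so would be $J$.

Choose successively finite Galois extensions $L_0\subset L_1\subset\cdots$ of $K$,
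fixed by $\Gamma^{(v)}$, such that the images $P_j$ of $H$ in $\Gal(L_j/K)$ have two
properties:

--- the image of $H\cap\Gamma^{(w)}$ in $P_0$ is non-trivial;

--- the inflation of $\xi_{P_j}$ to $P_{j+1}$ is zero.

\noindent The second property can be achieved because $H^{n+1}(\bar H,X_{P_j})=0$.

Fix $r\geqslant1$. Take $N\supset L_r\cap T$, so that $\Gal(L_jN/N)=P_j$ for
$j\leqslant r$, and put $d_j=d(L_jN/N)$. The group $\Gamma_N^{(\psi_N(w))}$ acts
non-trivially on $L_0N$, and $\Gamma_N^{(\psi_N(v))}$ acts trivially on $L_rN$. Hence
$$d_0\geqslant\tfrac12\psi_N(w)\geqslant\tfrac12(w-u)s_N,\qquad
d_r\leqslant\psi_N(v)\leqslant(u+J)s_N .$$
For large $N$ we have $d_0\geqslant2n$. Lemma \ref{grow} then gives
$d_{j+1}\geqslant(1+\frac1{2n})d_j$ for $j<r$. Therefore
$$\Bigl(1+\frac1{2n}\Bigr)^r\leqslant\frac{d_r}{d_0}\leqslant\frac{2(u+J)}{w-u}.$$
The right-hand side does not depend on $r$, a contradiction. \qed

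\subsection{Proof of Corollary \ref{C5}}

Let $\Gamma=\Gamma_K$ and $0<u<y$. The group $H\Gamma^{(u)}$ is pro-$p$, so it is not
open in $\Gamma$. By Lemma \ref{open}, $H\Gamma^{(u)}/\Gamma^{(y)}$ is not finitely
generated. Its finitely generated subgroup $H\Gamma^{(y)}/\Gamma^{(y)}$ thus has
infinite index. Put $H_v=H\cap\Gamma^{(v)}$. Theorem \ref{T4}a), applied to
$H\Gamma^{(v)}$, shows that $H/H_v$ is a free pro-$p$ group for every $v>0$.

The ranks of these free groups are bounded. A surjection between free pro-$p$ groups
of the same finite rank is an isomorphism. So the chain $(H_v)$ has only finitely many
different terms. Their intersection is trivial, so the last term is trivial and $H$ is
free.

The images of the $H_v$ form a flag in the Frattini quotient of $H$. Choose a basis
adapted to this flag. Lift each basis vector to an element $h_i$ of the smallest term
of the chain whose image contains it, or to an arbitrary element of $H$ if there is no
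such term. The $h_i$ form a free basis of $H$. Let $H'_v$ be the normal closure of
those $h_i$ which lie in $H_v$. Then $H/H'_v\to H/H_v$ is a surjection between free
pro-$p$ groups of the same rank. Hence $H'_v=H_v$. \qed

\end{document}
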